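\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hm}{\mathscr{H}_\mu}
\DeclareMathOperator{\re}{Re}

\title[Hausdorff operators on Fock spaces]{An elementary approach to Hausdorff operators on Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30H20, 47B38}
\keywords{Hausdorff operator; Fock space; mixed norm; mean value inequality}

\begin{document}

\begin{abstract}
We give a short proof of the characterization, due to Blasco and Galbis, of the Hausdorff operators that are bounded on the Fock spaces $F^p_\alpha$ and on the mixed norm Fock spaces $F^{p,q,\alpha}$. A single argument covers all exponents $0<p,q\le\infty$, and it needs only the sub-mean value property and Minkowski's inequality. In particular it replaces a step of the original preprint which is not valid for $p<1$. The characterization of compactness comes from the same estimate.
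\end{abstract}

\maketitle

\section{Introduction}

Hausdorff operators are averages of dilations. Their theory on Hardy spaces goes back to Siskakis \cite{Siskakis} and to Liflyand and M\'oricz \cite{LM}. On spaces of entire functions they were investigated by Galanopoulos and Stylogiannis \cite{GS}, who attached to a positive Borel measure $\mu$ on $(0,\infty)$ the operator
$$
\Hm f(z)=\int_0^\infty f\left(\frac zt\right)\frac{d\mu(t)}{t},\qquad z\in\C.
$$
Throughout the paper $\mu$ is normalized by $\int_0^\infty \frac{d\mu(t)}{t}=1$.

Our aim is to give a simple proof of the main theorem of Blasco and Galbis \cite[Theorem 4.1]{BG}, restated below as Theorem \ref{th:main}. It says that the condition $\mu(0,1)=0$ characterizes the boundedness of $\Hm$ on each Fock space $F^p_\alpha$, and on the scale of mixed norm spaces $F^{p,q,\alpha}$, for $0<p,q\le\infty$ (the definitions are in Section \ref{sec:pre}). The spaces $F^p_\alpha$ with $p\ge1$ had been considered in \cite{GS}, and weighted sup norms by Bonet \cite{Bonet}. Later Liu \cite{Liu} treated mixed norms with general radial weights for $1\le p,q\le\infty$.

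The difficulty lies in the sufficiency of the condition when $p<1$. If $p\ge 1$, Minkowski's inequality shows at once that $\Hm$ does not increase the integral means $M_p(f,r)$, and this is the argument of \cite{BG,Liu}. For $0<p<1$ the proof in \cite{BG} appeals to the inequality
\begin{equation}\label{eq:false}
M_p(\Hm f,r)^p\le\int_1^\infty M_p(f,r/t)^p\,\frac{d\mu(t)}{t}.
\end{equation}
(All our references to \cite{BG} are to the arXiv version, the only one we have consulted.) This inequality fails unless $\mu$ is a point mass, and $\Hm$ need not be a contraction on $F^p_\alpha$; see Section \ref{sec:examples}. One can complete the proof by quoting the complex maximal theorem of Hardy and Littlewood \cite[Theorem 1.9]{Duren}, since $\Hm f$ is dominated by the radial maximal function of $f$. That repair works for any radial weight, but it leaves all the work to the maximal theorem.

We show that for the Gaussian weight no maximal theorem is needed. The sub-mean value property, with a Gaussian centred at $z/2$, bounds $f$ on the whole segment $[0,z]$ by one convolution evaluated at $z$. Boundedness is then just the fact that convolution with an integrable function is bounded on $L^r$ for $r\ge1$. No distinction between $p<1$ and $p\ge1$ has to be made, and the constant is explicit. For the necessity we test on monomials, as in \cite{GS,BG}, but we need neither the asymptotics of their norms nor the moment lemma and the embeddings used in \cite{BG}.

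The ingredients are classical. Lemma \ref{lem:segment} is a recentred form of the usual pointwise estimate in Fock spaces \cite[Theorem 2.7]{Zhu}, and controlling a supremum by an average of a small power of the function is a familiar device, for instance from Peetre's maximal inequality \cite{Peetre}. What we add is the choice of the centre and its use for $\Hm$. A much finer study of $F^{p,q,\alpha}$ in the full range of exponents, based on discretization, has been made by Fang and Tien \cite{FT}; we shall not need it.

Section \ref{sec:pre} fixes the notation and Section \ref{sec:bounded} contains the whole proof of the boundedness theorem. In Section \ref{sec:compact} the same lemma gives the compactness theorems of \cite{BG}. Section \ref{sec:examples} has two examples concerning $p<1$.

\section{Preliminaries and notation}\label{sec:pre}

We write $dA$ for area measure. For an entire function $f$ and $0<p\le\infty$, let $M_p(f,r)$ be the $L^p(\frac{d\theta}{2\pi})$ norm of $\theta\mapsto f(re^{i\theta})$.

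\begin{definition}
Let $0<p,q\le\infty$ and $\alpha>0$. An entire function $f$ belongs to $F^{p,q,\alpha}$ when
$$
\|f\|_{p,q,\alpha}=\Big(\alpha q\int_0^\infty M_p(f,r)^q e^{-\frac{\alpha q}{2}r^2}\,r\,dr\Big)^{1/q}
$$
is finite. For $q=\infty$ this expression is replaced by $\sup_{r\ge0}M_p(f,r)e^{-\frac\alpha2r^2}$. The Fock space $F^p_\alpha$ is $F^{p,p,\alpha}$, and $\|f\|_{p,\alpha}=\|f\|_{p,p,\alpha}$.
\end{definition}

The monomials $u_n(z)=z^n$ lie in all these spaces, and $\|u_n\|_{p,q,\alpha}=\|u_n\|_{q,\alpha}$ because $M_p(u_n,r)=r^n$. When we say that $\Hm$ is bounded from one such space to another, it is understood that the integral defining $\Hm f$ converges for every $f$ in the first space. In that case the moments $\mu_n$ below are finite and
\begin{equation}\label{eq:eigen}
\Hm u_n=\mu_nu_n,\qquad \mu_n:=\int_0^\infty\frac{d\mu(t)}{t^{n+1}},\quad n\ge0.
\end{equation}

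If $g$ is entire and $\gamma>0$, then $|g|^\gamma$ is subharmonic, so $|g(0)|^\gamma\le M_\gamma(g,r)^\gamma$ for all $r$. Integration against the probability measure $2be^{-br^2}r\,dr$ gives
\begin{equation}\label{eq:submean}
|g(0)|^\gamma\le\frac b\pi\int_\C|g(w)|^\gamma e^{-b|w|^2}\,dA(w),\qquad b>0.
\end{equation}

\section{Hausdorff operators. Boundedness}\label{sec:bounded}

Given $\alpha,\gamma>0$ we put
$$
G(w)=\frac{\alpha\gamma}{\pi}e^{-\frac{\alpha\gamma}{2}|w|^2},\qquad\text{so that}\quad\int_\C G\,dA=2.
$$
The point of the next lemma is that the integral does not depend on $s$.

\begin{lem}\label{lem:segment}
Let $f$ be entire, $z\in\C$ and $0\le s\le1$. Then
$$
|f(sz)|e^{-\frac\alpha2|z|^2}\le e^{-\alpha s(1-s)|z|^2}\Big(\int_\C\big|f(w)e^{-\frac\alpha2|w|^2}\big|^\gamma\,G(z-w)\,dA(w)\Big)^{1/\gamma}.
$$
\end{lem}

\begin{proof}
Let $\varphi(w)=|w|^2+|z-w|^2$. Expanding the squares,
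$$
\varphi(sz+w)=\varphi(sz)+2(2s-1)\re(\bar zw)+2|w|^2.
$$
Hence the entire function $g(w)=f(sz+w)e^{-\alpha(2s-1)\bar zw}$ satisfies
$$
|f(sz+w)|e^{-\frac\alpha2\varphi(sz+w)}=e^{-\frac\alpha2\varphi(sz)}|g(w)|e^{-\alpha|w|^2}.
$$
Raise this to the power $\gamma$, integrate in $w$, and use \eqref{eq:submean} with $b=\alpha\gamma$. We get
$$
\frac{\alpha\gamma}{\pi}\int_\C|f(w)|^\gamma e^{-\frac{\alpha\gamma}{2}\varphi(w)}\,dA(w)\ge e^{-\frac{\alpha\gamma}{2}\varphi(sz)}|f(sz)|^\gamma.
$$
The left side is the integral in the statement, and $\varphi(sz)=|z|^2-2s(1-s)|z|^2$.
\end{proof}

\begin{theorem}[Blasco and Galbis]\label{th:main}
For a positive Borel measure $\mu$ on $(0,\infty)$ with $\int_0^\infty\frac{d\mu(t)}{t}=1$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\Hm$ is bounded on $F^p_\alpha$ for every $0<p\le\infty$ and $\alpha>0$.
\item[(ii)] $\Hm$ is bounded on $F^p_\alpha$ for some $0<p\le\infty$ and $\alpha>0$.
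\item[(iii)] $\Hm$ is bounded from $F^{\infty,q,\alpha}$ to $F^{p,\infty,\alpha}$ for some $0<p,q\le\infty$ and $\alpha>0$.
\item[(iv)] $\mu(0,1)=0$.
\item[(v)] The sequence $(\mu_n)_{n\ge0}$ is bounded.
\item[(vi)] $\Hm$ is bounded on $F^{p,q,\alpha}$ for every $0<p,q\le\infty$ and $\alpha>0$.
\end{itemize}
When they hold, $\|\Hm f\|_{p,q,\alpha}\le2^{1/\gamma}\|f\|_{p,q,\alpha}$ with $\gamma=\min\{1,p,q\}$.
\end{theorem}

\begin{proof}
(iv) $\Longrightarrow$ (vi). Let $\gamma=\min\{1,p,q\}$ and, for $f$ entire, define
$$
m_f(z)=\big(M_p(f,|z|)e^{-\frac\alpha2|z|^2}\big)^\gamma,\qquad z\in\C.
$$
In polar coordinates we see that
\begin{equation}\label{eq:norm}
\|f\|_{p,q,\alpha}^\gamma=c\,\|m_f\|_{L^{q/\gamma}(dA)},
\end{equation}
where $c=(\frac{\alpha q}{2\pi})^{\gamma/q}$, or $c=1$ if $q=\infty$. By (iv), $d\mu(t)/t$ is a probability measure on $[1,\infty)$. So $\Hm f$ is entire and $|\Hm f(z)|\le\max_{0\le s\le1}|f(sz)|$. Lemma \ref{lem:segment}, applied to $w\mapsto f(e^{i\theta}w)$, therefore gives
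\begin{equation}\label{eq:pointwise}
\big|\Hm f(e^{i\theta}z)e^{-\frac\alpha2|z|^2}\big|^\gamma\le\int_\C\big|f(e^{i\theta}w)e^{-\frac\alpha2|w|^2}\big|^\gamma\,G(z-w)\,dA(w).
\end{equation}
Since $p/\gamma\ge1$, Minkowski's integral inequality in $L^{p/\gamma}(\frac{d\theta}{2\pi})$ turns this into
$$
m_{\Hm f}\le m_f*G.
$$
Since $q/\gamma\ge1$, the same inequality in $L^{q/\gamma}(dA)$ gives
$$
\|m_{\Hm f}\|_{L^{q/\gamma}}\le\|G\|_{L^1}\|m_f\|_{L^{q/\gamma}}=2\|m_f\|_{L^{q/\gamma}}.
$$
By \eqref{eq:norm} this is (vi), with the stated constant.

\medskip
The implications (vi) $\Longrightarrow$ (i) $\Longrightarrow$ (ii) are trivial, and so is (i) $\Longrightarrow$ (iii), with $p=q=\infty$. Also (ii) $\Longrightarrow$ (v), because by \eqref{eq:eigen} each $\mu_n$ is an eigenvalue. It remains to deduce (iv) from (v) and from (iii). In both cases we pass through the condition
\begin{equation}\label{eq:star}
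\sup_{n\ge0}\ \delta^n\mu_n<\infty\quad\text{for every }0<\delta<1,
\end{equation}
which is an obvious consequence of (v).

\medskip
(iii) $\Longrightarrow$ \eqref{eq:star}. By \eqref{eq:eigen} there is $C$ with $\mu_n\|u_n\|_{\infty,\alpha}\le C\|u_n\|_{q,\alpha}$ for all $n$. From the definition of $\|u_n\|_{\infty,\alpha}$ we have $(\delta r)^n\le\|u_n\|_{\infty,\alpha}e^{\frac\alpha2\delta^2r^2}$. Inserting this in the definition of $\|u_n\|_{q,\alpha}$ yields
$$
\delta^n\|u_n\|_{q,\alpha}\le(1-\delta^2)^{-1/q}\|u_n\|_{\infty,\alpha},
$$
with $1/\infty=0$. Thus $\delta^n\mu_n\le C(1-\delta^2)^{-1/q}$.

\medskip
\eqref{eq:star} $\Longrightarrow$ (iv). We have $\delta^n\mu_n\ge\int_{(0,\delta)}(\delta/t)^n\frac{d\mu(t)}{t}$. By monotone convergence this integral tends to infinity with $n$ unless $\mu(0,\delta)=0$. Now let $\delta\to1$.
\end{proof}

\begin{corollary}\label{cor:pq}
Let $0<p\le q\le\infty$ and $\alpha>0$. Then $\Hm$ is bounded from $F^p_\alpha$ to $F^q_\alpha$ if and only if $\mu(0,1)=0$.
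\end{corollary}

\begin{proof}
The inclusions $F^{\infty,p,\alpha}\subset F^p_\alpha\subset F^q_\alpha\subset F^{\infty}_{\alpha}$ are continuous: the first because $M_p\le M_\infty$, and the others by \cite[Theorems 2.7 and 2.10]{Zhu}. So boundedness from $F^p_\alpha$ to $F^q_\alpha$ follows from condition (i) of Theorem \ref{th:main} and implies condition (iii).
\end{proof}

\section{Compactness of Hausdorff operators}\label{sec:compact}

So far we have discarded the factor $e^{-\alpha s(1-s)|z|^2}$ in Lemma \ref{lem:segment}. Keeping it, we obtain the compactness criterion of \cite[Theorems 6.1 and 6.2]{BG}, whose original proof uses an inequality of the same kind as \eqref{eq:false} when $\min\{p,q\}<1$.

\begin{theorem}[Blasco and Galbis]\label{th:compact}
For $\mu$ as in Theorem \ref{th:main} and $\alpha>0$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\Hm$ is compact from $F^p_\alpha$ to $F^q_\alpha$ for some $0<p,q\le\infty$.
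\item[(ii)] $\mu((0,1])=0$.
\item[(iii)] $\Hm$ is compact on $F^{p,q,\alpha}$ for every $0<p,q\le\infty$.
\item[(iv)] $\Hm$ is compact on $F^{p,q,\alpha}$ for some $0<p,q\le\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(ii) $\Longrightarrow$ (iii). We keep the notation $\gamma$ and $m_f$, and write $\|\cdot\|$ for $\|\cdot\|_{p,q,\alpha}$. By dominated convergence,
$$
\omega(r)=\int_{(1,\infty)}e^{-\frac\alpha t(1-\frac1t)r^2}\,\frac{d\mu(t)}{t}
$$
decreases to $0$ as $r\to\infty$. Integrating Lemma \ref{lem:segment} with $s=1/t$ against $d\mu(t)/t$, we obtain \eqref{eq:pointwise} with the extra factor $\omega(|z|)^\gamma$ on the right. Hence $m_{\Hm f}(z)\le\omega(R)^\gamma(m_f*G)(z)$ for $|z|>R$. For $|z|\le R$ we have $m_{\Hm f}(z)\le M_\infty(f,R)^\gamma m_{u_0}(z)$. As $\|u_0\|=1$, it follows from \eqref{eq:norm} that
\begin{equation}\label{eq:tail}
\|\Hm f\|^\gamma\le M_\infty(f,R)^\gamma+2\omega(R)^\gamma\|f\|^\gamma,\qquad R>0.
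\end{equation}

The unit ball of $F^{p,q,\alpha}$ is locally uniformly bounded. Indeed, Poisson's inequality for $|f|^\gamma$ gives $M_\infty(f,R)^\gamma\le3M_p(f,2R)^\gamma$, and $M_p(f,2R)\le e^{2\alpha R^2}\|f\|$ because $M_p(f,\cdot)$ is increasing. By Montel's theorem, any sequence in this ball has a subsequence $(f_k)$ converging locally uniformly to some $f$. Fatou's lemma gives $\|f\|\le1$, so $\|f_k-f\|^\gamma\le2$. Now \eqref{eq:tail} shows that
$$
\limsup_{k\to\infty}\|\Hm f_k-\Hm f\|^\gamma\le4\omega(R)^\gamma,
$$
and we let $R\to\infty$.

\medskip
Clearly (iii) implies (i) and (iv). For the two remaining implications we use the test functions of \cite{BG}.

\medskip
(i) $\Longrightarrow$ (ii). The operator is compact from $F^p_\alpha$ to $F^\infty_\alpha$, and $\mu(0,1)=0$ by Corollary \ref{cor:pq}. For $x>0$ let $k_x(z)=e^{\alpha xz-\frac\alpha2x^2}$. Then $\|k_x\|_{p,\alpha}=1$, since $|k_x(z)|e^{-\frac\alpha2|z|^2}=e^{-\frac\alpha2|z-x|^2}$. As $x\to\infty$, the functions $\Hm k_x$ tend to $0$ pointwise, hence in $F^\infty_\alpha$ by compactness. But $\|\Hm k_x\|_{\infty,\alpha}\ge\Hm k_x(x)e^{-\frac\alpha2x^2}\ge\mu(\{1\})$.

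\medskip
(iv) $\Longrightarrow$ (ii). The eigenvalues $\mu_n$ are bounded, so $\mu(0,1)=0$ by Theorem \ref{th:main}. For every $\rho>0$ we have $\|u_n\|_{q,\alpha}\ge\rho^ne^{-\frac\alpha2\rho^2}$. Thus the unit vectors $u_n/\|u_n\|_{q,\alpha}$, and their images under $\Hm$, tend to $0$ pointwise. By compactness the images tend to $0$ in norm, that is, $\mu_n\to0$. Finally $\mu_n\ge\mu(\{1\})$.
\end{proof}

\section{Some examples}\label{sec:examples}

\begin{example}
Let $0<p<1$, $\mu(0,1)=0$ and $f(z)=z$. Then \eqref{eq:false} reads
$$
\Big(\int_1^\infty\frac1t\,\frac{d\mu(t)}{t}\Big)^p\le\int_1^\infty\frac1{t^p}\,\frac{d\mu(t)}{t}.
$$
By Jensen's inequality the opposite strict inequality holds whenever $\mu$ is not a point mass.
\end{example}

\begin{example}
The measure $d\mu(t)=\chi_{(1,\infty)}(t)\frac{dt}{t}$ gives the Hardy operator $\Hm f(z)=\int_0^1f(sz)\,ds$. Let $f_p(z)=e^{\sqrt{\alpha/p}\,z}$ and $d\lambda(w)=\frac1{2\pi}e^{-|w|^2/2}dA(w)$. The substitution $w=\sqrt{\alpha p}\,z$ gives
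$$
\|f_p\|_{p,\alpha}^p=\int_\C e^{\re w}\,d\lambda(w),\qquad
\|\Hm f_p\|_{p,\alpha}^p=\int_\C\Big|\frac pw\big(e^{w/p}-1\big)\Big|^p\,d\lambda(w).
$$
As $p\to0$, the last integrand tends to $\max\{1,e^{\re w}\}$ whenever $\re w\ne0$. By Fatou's lemma,
$$
\liminf_{p\to0}\|\Hm\|^p_{F^p_\alpha\to F^p_\alpha}\ge\frac{\int_\C\max\{1,e^{\re w}\}\,d\lambda(w)}{\int_\C e^{\re w}\,d\lambda(w)}>1.
$$
Together with Theorem \ref{th:main}, this shows that there is $\kappa>1$ such that
$$
\kappa^{1/p}\le\|\Hm\|_{F^p_\alpha\to F^p_\alpha}\le2^{1/p}
$$
for all small $p$. So the contractivity that holds for $p\ge1$ does not extend to all $p<1$, and the exponential growth in $1/p$ of our constant cannot be avoided.
\end{example}

\end{document}
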